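\documentclass[11pt]{amsart}
\usepackage{amssymb}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\title{Orbit closures of $d$-tuples in $\P^1$, by counting triples of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A $d$-tuple of points of $\P^1$, repetitions allowed, is a binary form of
degree $d$ up to scalars, and so a point of $\P^d$. If at least three of the
points are distinct, the closure of its $\PGL(2)$-orbit is a threefold. Aluffi
and Faber \cite{AF} found the degree of this threefold, its boundary, and its
multiplicity along every boundary orbit. They deduced that, up to taking powers
of the form, exactly four such threefolds are smooth. This note gives a simpler
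proof of these results, for arbitrary $d$-tuples. We obtain the degree in \S1,
the boundary surfaces and their multiplicities in \S2, the multiplicity along
the boundary curve in \S3, and the classification in \S4. We also recover the
criteria for smoothness in codimension~1.

The four smooth examples go back to Enriques and Fano \cite{EF}, and were
studied by Mukai and Umemura \cite{MU}; see the recent survey \cite{O}. The
proof in \cite{AF} resolves the orbit map by blowing up the $\P^3$ of
$2\times2$ matrices. It computes Segre classes of non-reduced subschemes of the
blow-up and pushes them forward, and then goes through the list of finite
subgroups of $\PGL(2)$. The same blow-up is used for equivariant classes in
\cite{DP}, and a resolution by stable maps is given in \cite{HT}. We know of no
other proof of the multiplicity formulas.

Here nothing is resolved. The multiplicity along the curve, which is the
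central result, comes from B\'ezout's theorem and a count inside the open
orbit. The surfaces are handled by a linear slice, which meets the threefold in
explicit curves. The classification then follows from a divisibility, without
the list of finite groups.

Two ingredients are borrowed. The first is the count of Enriques and Fano,
which gives the degree; it is recalled in \cite[\S0]{AF}, where it is noted that
it extends to multiple points. The second is the idea, due to \cite{AF}, of
using Hessians as equations for the boundary curve. What seems to be new is that
the same count, applied to these equations, computes the multiplicity. Slices,
and the count of fixed points in \S4, are standard devices.

To see the idea, let $f$ have $d\ge3$ simple roots, and suppose that its Hessian
has $2d-4$ simple roots. Let $X$ be the orbit closure and $G$ the stabilizer. A
projectivity is determined by the images of three points $a,b,c$. So there are
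$d(d-1)(d-2)$ projectivities that carry $f$ to a form vanishing at $a,b,c$, and
this number is $|G|\deg X$. Now ask instead that the \emph{Hessian} vanish at
$a$ and $b$, and the form at $c$. These are two quadrics and a hyperplane, so we
expect four times as many solutions, but we find only $(2d-4)(2d-5)d$. The
others are absorbed by the $d$-fold point at $c$, which counts $d\cdot e$ times,
where $e$ is the multiplicity of $X$ there. Hence
\[
|G|\,e=4(d-1)(d-2)-(2d-4)(2d-5)=6(d-2).
\]
For the icosahedron this reads $60\,e=440-380$, so the Mukai--Umemura threefold
is smooth.

\section{The degree of the orbit closure}

The ground field $K$ is algebraically closed, of characteristic $0$. We write a
form $F(x,y)$ of degree $d$ as the polynomial $F(z)=F(z,1)$. Fix a form $f$ with
$s\ge3$ distinct roots, and put $m_p=\ord_pf$ for $p\in\P^1$. Let $\Omega$ be its
orbit, $X\subset\P^d$ the closure, and $G\subset\PGL(2)$ the stabilizer, which
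is finite. Let $G_p\subset G$ be the subgroup fixing $p$.

The boundary $X\setminus\Omega$ is a union of orbits of dimension at most $2$,
so \emph{a form in the boundary has at most two distinct roots}. The orbits of
such forms are the surfaces $B_r=B_{d-r}$, where $B_r$ is the orbit of $z^r$ for
$0<r<d$, and the rational normal curve $\Gamma$ of $d$-th powers. Every orbit
closure contains $\Gamma$: move $F$ so that $F(0)\ne0$, and let $t\to0$ in
$F(tz)$.

For an orbit $Z\subset X$, let $e_ZX$ be the multiplicity of the local ring
$\mathcal O_{X,Z}$. It equals the multiplicity of $X$ at a general point of $Z$,
hence at every point of $Z$. We set $e_ZX=0$ if $Z\not\subset X$. We use the
following textbook facts.
\begin{itemize}
\item[(i)] A variety is smooth at a point exactly when its multiplicity there
is $1$ \cite[\S4.3]{F}.
\item[(ii)] If hypersurfaces meet a projective variety $Y$ properly, the degree
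of the intersection cycle is the product of the degrees. The coefficient of a
component $Z$ is the multiplicity of the ideal that their equations generate in
$\mathcal O_{Y,Z}$. If $Y$ is smooth along $Z$, this is the colength of that
ideal \cite[\S\S7.1, 8.4]{F}.
\item[(iii)] In a Noetherian local ring, an ideal $I\subset\m$ with
$\m^{N+1}=I\m^N$ for some $N$ has the same multiplicity as the maximal ideal
$\m$ \cite[\S14]{M}.
\end{itemize}

The Hessian of a form $F$ of degree $d\ge2$ is the form of degree $2d-4$
\[
H(F)=\frac{F_{xx}F_{yy}-F_{xy}^2}{d-1}=d\,FF''-(d-1)F'^2 .
\]
It satisfies $H(F\circ g)=(\det g)^2H(F)\circ g$. With dots for higher terms, we
have
\begin{align}
H(z^r+\cdots)&=-r(d-r)\,z^{2r-2}+\cdots &&(0<r<d),\label{root}\\
H(1+cz^w+\cdots)&=d\,w(w-1)\,c\,z^{w-2}+\cdots &&(w\ge2).\label{gap}
\end{align}
Put $h_p=\ord_pH(f)$. By \eqref{root}, $h_p=2m_p-2$ at each root of $f$. The
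other zeros of $H(f)$ are called \emph{external}, and therefore
\begin{equation}\label{ext}
\sum_{q\text{ external}}h_q=2s-4 .
\end{equation}

For $a\in\P^1$ let $L_a\subset\P^d$ be the hyperplane $F(a)=0$, and $Q_a$ the
quadric $H(F)(a)=0$. The symbol $\sum'$ denotes a sum over ordered triples
$(p,q,u)$ of distinct points of $\P^1$.

\begin{lemma}\label{count}
Let $a,b,c$ be distinct. Then $\Omega\cap Q_a\cap Q_b$ has dimension at most
$1$, and
\begin{align*}
|G|\length(\Omega\cap L_a\cap L_b\cap L_c)&={\sum}'m_pm_qm_u,\\
|G|\length(\Omega\cap Q_a\cap Q_b\cap L_c)&={\sum}'h_ph_qm_u .
\end{align*}
\end{lemma}

\begin{proof}
The map $\PGL(2)\to\Omega$, $g\mapsto f\circ g$, is finite \'etale of degree
$|G|$. The coordinates $(p,q,u)=(ga,gb,gc)$ identify $\PGL(2)$ with the variety
of triples of distinct points. In them, $L_a,L_b,L_c$ pull back to $f(p)=0$,
$f(q)=0$, $f(u)=0$, and $Q_a,Q_b$ pull back to $H(f)(p)=0$, $H(f)(q)=0$. Each
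equation involves its own variable, so the orders of vanishing multiply.
\end{proof}

\begin{prop}[{\cite[1.3]{AF}}]\label{degree}
$\displaystyle |G|\deg X={\sum}'m_pm_qm_u=d^3-3d\sum_pm_p^2+2\sum_pm_p^3$.
\end{prop}

\begin{proof}
No form in the boundary vanishes at three distinct points, so
$X\cap L_a\cap L_b\cap L_c$ lies in $\Omega$. Apply Lemma~\ref{count}. The second
equality is inclusion--exclusion.
\end{proof}

\section{The boundary surfaces}

For $p\in\P^1$, let $f_p$ be the form of degree $d-m_p\ge2$ obtained by removing
the root $p$ from $f$; thus $f_p=f$ if $p$ is not a root. Put
\[
w_p=2+\ord_pH(f_p).
\]
Let $T\subset\PGL(2)$ be the torus $z\mapsto tz$.

\begin{lemma}\label{normal}
Let $p\in\P^1$ and $r=m_p$. There is a $g$ with $g(0)=p$, unique up to right
multiplication by $T$, such that the coefficient of $z^{r+1}$ in $f\circ g$
vanishes. Up to a scalar,
\begin{equation}\label{nf}
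f\circ g=z^r(1+cz^{w_p}+\cdots),\qquad c\ne0 .
\end{equation}
The exponents occurring in the bracket have greatest common divisor $|G_p|$. In
particular, $|G_p|$ divides $w_p$.
\end{lemma}

We call \eqref{nf} a \emph{normal form} of $f$ at $p$.

\begin{proof}
Modulo $T$, the projectivities fixing $0$ are the maps $z\mapsto z/(1+\beta z)$.
Such a map takes $z^r(1+\alpha z+\cdots)$ to
$z^r(1+(\alpha+(d-r)\beta)z+\cdots)$, so exactly one $\beta$ removes the linear
term. The bracket is then $f_p\circ g$. It is not constant because $s\ge3$, and
\eqref{gap} shows that its first nonzero exponent is $w_p$. By uniqueness,
$g^{-1}G_pg\subset T$. So $g^{-1}G_pg$ is the stabilizer of \eqref{nf} in $T$,
whose order is the greatest common divisor of the exponents.
\end{proof}

\begin{prop}[{\cite[2.1 and 3.4]{AF}}]\label{surfaces}
For $0<r<d$,
\[
|G|\,e_{B_r}X=\sum_{m_p=r}w_p+\sum_{m_p=d-r}w_p .
\]
Hence the boundary of $\Omega$ is the union of $\Gamma$ and the orbits $B_{m_p}$,
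where $p$ runs over the roots of $f$.
\end{prop}

A root of multiplicity $d/2$ occurs in both sums, and so contributes $2w_p$.

\begin{proof}
Let $N\subset\P^d$ be the affine space of forms
$z^r+\sum_{|j-r|\ge2}a_jz^j$, and let $Z=X\cap N$, with its reduced structure.
The map
\[
(\alpha,\beta,F)\longmapsto F(x+\alpha y,\ \beta x+y)
\]
from $\A^2\times N$ to $\P^d$ is \'etale at $(0,0,z^r)$, since the derivatives in
$\alpha$ and $\beta$ supply the missing monomials $z^{r-1}$ and $z^{r+1}$. Near
that point the inverse image of $X$ is $\A^2\times Z$. So every component of $Z$
through $z^r$ is a curve, and $e_{B_r}X$ is the sum of the multiplicities of
these curves at $z^r$.

The torus acts on $N$ by $a_j\mapsto t^{j-r}a_j$, with $z^r$ as its only fixed
point. It preserves $Z$ and, being connected, each component of $Z$. Our curves
are therefore the closures of those orbits $TF$, with $F\in Z$ and $F\neq z^r$,
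that have $z^r$ as a limit. The last condition means that the weights $j-r$ of
the nonzero $a_j$ all have the same sign.

Suppose that they are positive, so that $F=z^r(1+cz^w+\cdots)$ with $w\ge2$ and
$c\ne0$. The bracket is not of the form $(1+\beta z)^{d-r}$, so $F$ has at least
three distinct roots, and $F\in\Omega$. Thus $F$ is a normal form of $f$ at a root
$p$ with $m_p=r$. Conversely, each such normal form lies in $Z$ and gives one of
our curves. By Lemma~\ref{normal}, two roots give the same curve exactly when
they lie in the same $G$-orbit. The curve is
\[
t\longmapsto z^r(1+c\,t^{w_p}z^{w_p}+\cdots),
\]
and by the same lemma it is parametrized birationally by $t^{|G_p|}$. It passes
through $z^r$ only for $t=0$, so its multiplicity there is $w_p/|G_p|$. The
$G$-orbit of $p$ has $|G|/|G_p|$ points, so the curves with positive weights
contribute $\sum_{m_p=r}w_p/|G|$ in all.

Exchanging $x$ and $y$ reverses the weights and replaces $r$ by $d-r$. This
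gives the second sum.
\end{proof}

\section{The multiplicity along the curve}

\begin{prop}[{\cite[3.3]{AF}}]\label{curve}
$\displaystyle |G|\,e_\Gamma X=\sum_{q\text{ \rm external}}h_q^2+4s-8$.
\end{prop}

We first check that two of the quadrics $Q_a$ suffice to measure $e_\Gamma X$.

\begin{lemma}\label{two}
There are points $a\ne b$ such that the equations of $Q_a$ and $Q_b$ generate an
ideal of multiplicity $e_\Gamma X$ in $A=\mathcal O_{X,\Gamma}$.
\end{lemma}

\begin{proof}
Work in the chart $F=1+a_1z+\dots+a_dz^d$. All coefficients of $H(F)$ vanish on
$\Gamma$. For $2\le j\le d$, the coefficient of $z^{j-2}$ is $d\,j(j-1)a_j$ plus
a polynomial in $a_1,\dots,a_{j-1}$. These $d-1$ coefficients already define a
graph over the $a_1$-line, which must be $\Gamma$. So the coefficients of $H(F)$
generate the maximal ideal $\m$ of $A$.

The ring $A$ has dimension $2$, so $E=\operatorname{Proj}\bigoplus\m^i/\m^{i+1}$
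has dimension $1$. For $a\in K$, the class $\eta_a$ of $H(F)(a)$ in $\m/\m^2$ is
a linear form on $E$. It is a polynomial in $a$ whose coefficients span
$\m/\m^2$. Hence at any given point of $E$, closed or not, $\eta_a$ vanishes for
only finitely many $a$. Choose $a$ so that $\eta_a$ vanishes on no component of
$E$. Then choose $b\ne a$ so that $\eta_b$ vanishes at none of the finitely many
zeros of $\eta_a$. As $\eta_a$ and $\eta_b$ have no common zero, the ideal $I$
generated by the two equations satisfies $\m^{N+1}=I\m^N+\m^{N+2}$ for large $N$.
Nakayama's lemma and (iii) finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{curve}]
Take $a,b$ as in the lemma. The Hessian of $x^ry^{d-r}$ is a nonzero monomial.
So a form with exactly two roots can lie on $Q_a\cap Q_b$ only if these roots are
$a$ and $b$, and there are finitely many such forms. Together with
Lemma~\ref{count}, this shows that $X\cap Q_a\cap Q_b$ is a curve, and that
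$\Gamma$ is its only component in the boundary. By (ii) and Lemma~\ref{two},
\[
X\cdot Q_a\cdot Q_b=(e_\Gamma X)\,\Gamma+R,
\]
where every component of $R$ meets $\Omega$. For general $c$, the hyperplane
$L_c$ misses the finitely many boundary points of $R$. So $\deg R$ is the length
of $\Omega\cap Q_a\cap Q_b\cap L_c$. Take degrees, and use
Proposition~\ref{degree} and Lemma~\ref{count}:
\begin{equation}\label{bezout}
d\,|G|\,e_\Gamma X=4|G|\deg X-|G|\deg R={\sum}'\,(4m_pm_q-h_ph_q)\,m_u .
\end{equation}

Fix a root $u$ and put $n=d-m_u$. Then $\sum_{p\ne u}2m_p=2n$ and
$\sum_{p\ne u}h_p=2n-2$. Also $4m_p^2-h_p^2=8m_p-4$ at each of the other $s-1$
roots. The sum of $4m_pm_q-h_ph_q$ over pairs of distinct points $p,q\ne u$ is
therefore
\begin{align*}
(2n)^2-(2n-2)^2-\sum_{p\ne u}(4m_p^2-h_p^2)
&=(8n-4)-\bigl(8n-4(s-1)\bigr)+\sum_{q\text{ external}}h_q^2\\
&=4s-8+\sum_{q\text{ external}}h_q^2 .
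\end{align*}
This does not depend on $u$. Since $\sum_um_u=d$, the result follows from
\eqref{bezout}.
\end{proof}

The same argument treats forms with two roots \cite[1.1 and 3.2]{AF}. Let $Y$ be
the closure of $B_r$, and put $\epsilon=2$ if $d=2r$ and $\epsilon=1$ otherwise.
The map $(p,q)\mapsto rp+(d-r)q$, from pairs of distinct points to $B_r$, is
\'etale of degree $\epsilon$. It pulls $L_a$ back to $r\{p=a\}+(d-r)\{q=a\}$, and
$Q_a$ to $(2r-2)\{p=a\}+(2d-2r-2)\{q=a\}$. Since $L_a\cap L_b$ misses $\Gamma$, we
get $\deg Y=2r(d-r)/\epsilon$. The proof of Lemma~\ref{two}, now with one
quadric, gives $Y\cdot Q_a=(e_\Gamma Y)\Gamma+R$. Cutting with a general $L_c$
gives $\epsilon\deg R=4r(d-r)-2d$. Hence $e_\Gamma Y=2/\epsilon$.

\section{Smooth orbit closures}

\begin{prop}[{\cite[4.2]{AF}}]\label{smooth}
The threefold $X$ is smooth if and only if $f$ lies in the orbit of a power of
one of the forms
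\[
x^3+y^3,\qquad x^4+xy^3,\qquad x^5y-xy^5,\qquad x^{11}y+11x^6y^6-xy^{11}.
\]
The stabilizers are $S_3$, $A_4$, $S_4$ and $A_5$, respectively.
\end{prop}

\begin{proof}
The singular locus of $X$ is closed and invariant, so it is empty or contains
$\Gamma$. Thus $X$ is smooth if and only if $e_\Gamma X=1$. At an external zero
we have $w_q=h_q+2$. By \eqref{ext}, Proposition~\ref{curve} therefore says that
$|G|\,e_\Gamma X=\sum h_qw_q$, or
\begin{equation}\label{orbits}
e_\Gamma X=\sum h_q\,\frac{w_q}{|G_q|},
\end{equation}
with one term for each $G$-orbit of external zeros. By Lemma~\ref{normal}, both
factors of each term are positive integers.

Suppose that $e_\Gamma X=1$. Then there is a single term, with $h_q=1$ and
$|G_q|=w_q=3$. So the external zeros form one orbit of $2s-4$ points, and
$|G|=6(s-2)$. A nontrivial projectivity has at most two fixed points, so
$\sum_p(|G_p|-1)<2|G|$. If the roots of $f$ form $j$ orbits, they contribute
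$j|G|-s$ to this sum. The external zeros contribute $4s-8>s$. Hence $j=1$.

It follows that $f$ is a power of a form $f_0$ with $s$ simple roots and
stabilizer $G$. At a root, $|G_p|=6-12/s$, so $(s,|G_p|)$ is $(3,2)$, $(4,3)$,
$(6,4)$ or $(12,5)$. Apply Lemma~\ref{normal} to $f_0$. The normal form at a root
is $z$ times a polynomial in $z^{|G_p|}$, and it has degree $s$ or $s-1$ in $z$.
After rescaling $z$, it is
\[
z(z^2-1),\qquad z(z^3+1),\qquad z(z^4-1),\qquad\text{or}\qquad z(z^5-1)(z^5-v).
\]
The first three lie in the orbits of the first three forms of the statement. In
the last case, $5$ divides $w_p$ at the root $z=1$, so the Hessian of the residual
form $P=f_0/(z-1)$ vanishes there. At $z=1$ we have $P=5(1-v)$, $P'=5(8-3v)$ and
$P''=10(29-4v)$, so
\[
0=11PP''-10P'^2=-50(v^2+123v+1).
\]
Thus $(1+v)^2=-121v$. The substitution $z\mapsto\lambda z$, with
$\lambda^5=-(1+v)/11$, takes $f_0$ to a multiple of $z^{11}+11z^6-z$.

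Conversely, let $f$ be a power of one of the four forms. These are defined over
$\mathbb Q$, so we may take $K=\mathbb C$. Up to a projectivity, the roots are the
vertices of an equilateral triangle on the equator of the Riemann sphere, or of
an inscribed regular tetrahedron, octahedron or icosahedron \cite[I.2]{K}. So $G$
contains the rotation group $S_3$, $A_4$, $S_4$ or $A_5$, of order $6(s-2)$. The
centres of the faces give $2s-4$ points $q$ of the sphere (for the triangle, take
the two poles). They are not roots, and each is fixed by a rotation of order $3$.
Hence $3$ divides $w_q=h_q+2$, and $h_q\ge1$. By \eqref{ext} these are all the
external zeros, and they are simple. Proposition~\ref{curve} gives
$|G|\,e_\Gamma X=6(s-2)\le|G|$. So $e_\Gamma X=1$, and $G$ is the rotation group.
\end{proof}

This completes the proof of the main results. We add the two criteria for
smoothness in codimension~1. We do not repeat the tables at the end of
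\cite{AF}, which evaluate the first criterion for each finite group.

\begin{prop}[{cf.\ \cite[4.4]{AF}}]\label{codim}
The threefold $X$ is smooth in codimension $1$ if and only if $w_p=|G_p|$ at
every root, and any two roots of equal multiplicity lie in the same $G$-orbit.
\end{prop}

\begin{proof}
In Proposition~\ref{surfaces}, each $G$-orbit of roots contributes the positive
integer $w_p/|G_p|$ to $e_{B_{m_p}}X$, and does so twice if $m_p=d/2$. So the
conditions are necessary. Since $s\ge3$, two distinct roots never have
multiplicities adding up to $d$. For sufficiency it remains to exclude a root of
multiplicity $d/2$. Such a root is unique, hence fixed by $G$. By
Lemma~\ref{normal}, $G$ then lies in a conjugate of $T$, so at most two points
have $G_p\ne1$. But $|G_p|=w_p\ge2$ at every root.
\end{proof}

Only the last proposition uses the list of finite subgroups of $\PGL(2)$
\cite[I.5]{K}. Call an orbit in $\P^1$ \emph{special} if its points have
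nontrivial stabilizers. A cyclic group has at most two special points. Any other
finite group $G$ has three special orbits. The orders of their stabilizers are
$(2,2,n)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$, and the reciprocals add up to
$1+2/|G|$.

\begin{prop}[{\cite[4.3]{AF}}]
Let $f$ have $d\ge3$ simple roots. Then $X$ is smooth in codimension $1$ if and
only if the roots form a special orbit of some finite subgroup of $\PGL(2)$.
\end{prop}

\begin{proof}
Necessity follows from Proposition~\ref{codim}, since $w_p\ge2$. Conversely, a
special orbit of a finite group is also a special orbit of its full stabilizer
$G$. Let $n=|G_p|$ at a root; we must show that $w_p=n$. Let $U,V$ be the forms
of the other two special orbits of $G$, with stabilizers of orders $k,l$. Then
$k\ne l$. For otherwise either $d=2$, or $G=A_4$ and the roots form an octahedron,
whose stabilizer is larger than $A_4$.

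By Lemma~\ref{normal}, $U^{k-2}V^{l-2}$ divides $H(f)$. The function $f^n/U^k$ is
the quotient map by $G$, which has ramification index $l$ at the roots of $V$. So
$V^{l-1}$ divides the Jacobian $nf'U-kfU'$. In both cases the degrees of the forms
agree, and we obtain the classical relations
\[
H(f)\sim U^{k-2}V^{l-2},\qquad nf'U-kfU'\sim V^{l-1},
\]
where $\sim$ means equality up to a nonzero scalar. In a coordinate that puts $f$
in normal form at $p$, we may write $U=1+\beta z^n+\cdots$ and
$V=1+\gamma z^n+\cdots$. Suppose that $w_p>n$. Comparing coefficients of $z^n$ gives
\[
(k-2)\beta+(l-2)\gamma=0,\qquad (k-1)\beta+(l-1)\gamma=0 .
\]
As $k\ne l$, we get $\beta=\gamma=0$. But $U^k/V^l$ is also a quotient map by $G$,
so its ramification index at $p$ is exactly $n$. This is a contradiction.
\end{proof}

\begin{thebibliography}{MU}
\bibitem[AF]{AF} P. Aluffi and C. Faber, \emph{Linear orbits of $d$-tuples of
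points in $\P^1$}, J. Reine Angew. Math. \textbf{445} (1993), 205--220.
Statement numbers refer to arXiv:alg-geom/9205005.
\bibitem[DP]{DP} A. Deopurkar and A. Patel, \emph{Orbits of linear series on the
projective line}, arXiv:2211.16603.
\bibitem[EF]{EF} F. Enriques and G. Fano, \emph{Sui gruppi continui di
trasformazioni cremoniane dello spazio}, Ann. Mat. Pura Appl. (2) \textbf{26}
(1897).
\bibitem[F]{F} W. Fulton, \emph{Intersection Theory}, Springer, 1984.
\bibitem[HT]{HT} B. Hassett and Y. Tschinkel, \emph{Integral points and effective
cones of moduli spaces of stable maps}, arXiv:math/0301272.
\bibitem[K]{K} F. Klein, \emph{Vorlesungen \"uber das Ikosaeder}, Teubner, 1884.
\bibitem[M]{M} H. Matsumura, \emph{Commutative Ring Theory}, Cambridge University
Press, 1986.
\bibitem[MU]{MU} S. Mukai and H. Umemura, \emph{Minimal rational threefolds},
Lecture Notes in Math. \textbf{1016}, Springer, 1983, 490--518.
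\bibitem[O]{O} G. Ottaviani, with an appendix by V. Galgano, \emph{Some classical
invariants, from harmonic quadruples to triangle groups}, arXiv:2603.03413.
\end{thebibliography}

\end{document}
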